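\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}
\title{Ultimate rate of continuous-variable entanglement distribution by separable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two distant parties can become entangled by exchanging a carrier that is {\it separable} from their laboratories. We determine the highest rate at which this can be done over a pure-loss optical channel of transmissivity $\eta$. With arbitrary multimode separable carriers and adaptive local operations and classical communication, it equals $\log_2\max\{1+\eta,\eta/(1-\eta)\}$ ebits per mode. For $\eta\leq(\sqrt5-1)/2$ this rate is reached by Gaussian states and two beam splitters, followed by distillation. Above this value non-Gaussian carriers are necessary, since Gaussian ones never give more than $\log_2(1+\eta)$. The optimal rate is always below the repeaterless capacity, but never less than half of it.
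\end{abstract}

\maketitle

Teleportation and entanglement-based cryptography consume entanglement shared by distant parties, Alice and Bob. Local operations and classical communication (LOCC) cannot create it \cite{Werner_89}, so some quantum system has to travel between them. Cubitt {\it et al.} discovered that this carrier need not be entangled with the laboratories at any time \cite{Cubitt_03}. Mi\v{s}ta and Korolkova carried the effect over to light modes, using Gaussian states and two beam splitters \cite{Mista_08}. In their example the partially transposed output has the lower symplectic eigenvalue $\nu\approx0.957$. Their later protocol approaches $\nu=1/3$ for infinite squeezing and no loss \cite{Mista_09}, which is the best continuous-variable figure known to us. The effect has since been observed \cite{Experiments}, the gain of entanglement has been bounded by the discord of the carrier \cite{Discord}, and noisy channels have been considered \cite{Noisy}. These works leave open how many ebits a separable carrier can deliver per transmitted mode. For unrestricted carriers and a pure-loss channel of transmissivity $\eta$, the answer is the repeaterless capacity $-\log(1-\eta)$ \cite{PLOB_17}, whose finite-energy version was found recently \cite{Energy_26}. All logarithms here are to base two.

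In this paper we answer the question for separable carriers. We prove that for $0<\eta<1$ their optimal rate $R_{\rm sep}(\eta)$ equals
\begin{equation}\label{main}
R(\eta)\equiv\left\{\begin{array}{ll}
\log(1+\eta), & \eta\leq\eta_*,\\[1mm]
\log\dfrac{\eta}{1-\eta}, & \eta\geq\eta_*,
\end{array}\right.
\end{equation}
where $\eta_*=(\sqrt5-1)/2$ corresponds to about $2.1$~dB of loss. Equivalently, $R(\eta)$ is the larger of the two expressions. We also prove that the optimal rate with Gaussian carriers is
\begin{equation}\label{mainG}
R_{\rm Gauss}(\eta)=\log(1+\eta),\qquad 0<\eta\leq1.
\end{equation}
Thus, beyond $2.1$~dB of loss, a modification of the linear-optics scheme of Refs.~\cite{Mista_08,Mista_09} cannot be outperformed by any separable carrier. As a by-product we find that the value $\nu=1/3$ is optimal for a single transmission.

The protocols over which we optimize are the following. Alice and Bob start from a separable state and alternate LOCC with transmissions, in either direction. Each transmission sends a packet $C$ with a prescribed number of modes through the lossy channel. Let $A$ and $B$ stand for {\it everything} kept in the two laboratories, classical records included; the parties are free to erase records and discard systems. The only restriction is that, whenever a packet enters the channel, the state is separable with respect to the partition $C-(AB)$. This means that it lies in the trace-norm closed convex hull of product states. Loss acts on $C$ alone, so the packet stays separable all along the line. Memories and energies are not limited. A rate is achievable if, with $n\to\infty$ modes sent in total, the parties obtain a maximally entangled state of Schmidt rank $K$ with fidelity $f\to1$ and with $\liminf n^{-1}\log K$ at least this rate. The supremum of achievable rates is $R_{\rm sep}$. The supremum $R_{\rm Gauss}$ is defined in the same way, with every packet required to be in a state
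\begin{equation}\label{Gcarrier}
\rho=\int p(dz)\,\rho_{AB}^{(z)}\otimes D_z\chi D_z^{\dagger}.
\end{equation}
Here $\chi$ is a Gaussian state of the packet, $D_z$ are displacements, $p$ is any probability measure and the states $\rho_{AB}^{(z)}$ are arbitrary. Every Gaussian state that is separable with respect to $C-(AB)$ has this form \cite{Werner_01}.

We normalize covariance matrices (CMs) so that the vacuum has the CM $\openone$. The pure-loss channel $\cL_x$ of transmissivity $x$, applied to each mode of a packet, scales mean values by $\sqrt{x}$ and maps a CM $\gamma$ to $x\gamma+(1-x)\openone$. Note that $\cL_x\cL_y=\cL_{xy}$. We write $S$ for the von Neumann entropy, and we use throughout the abbreviation
\begin{equation}\label{lambda}
\lambda=\frac{\eta}{1+\eta}.
\end{equation}
We first give protocols that reach the two branches of Eq.~(\ref{main}) and then show that nothing does better.

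\paragraph*{Distribution by separable Gaussian states.}
We keep the three steps of Refs.~\cite{Mista_08,Mista_09}. As in Ref.~\cite{Mista_09}, we add classical noise to a two-mode squeezed vacuum and a vacuum, but we change the noise and Bob's beam splitter. All states below have no correlations between positions and momenta. Their CM is fixed by the $3\times3$ block $\Gamma$ of the positions $(x_A,x_B,x_C)$, the momentum block being $Z\Gamma Z$ with $Z=\mbox{diag}(-1,1,1)$. With $c=\cosh(2r)$ and $s=\sinh(2r)$, put
\begin{equation}
\Gamma_1=\begin{pmatrix}c&0&s\\0&1&0\\s&0&c\end{pmatrix},\qquad
\Gamma_2=\begin{pmatrix}c&s&0\\s&c&0\\0&0&1\end{pmatrix}.
\end{equation}
The first matrix describes a two-mode squeezed vacuum of $A$ and $C$, with $B$ in the vacuum. In the second, $B$ and $C$ are interchanged. Their difference is $\Gamma_1-\Gamma_2=uv^T+vu^T$, where
\begin{equation}
u=(0,-1,1)^T,\qquad v=\left(s,\tfrac{c-1}{2},\tfrac{c-1}{2}\right)^T.
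\end{equation}
For $t>0$ and $w_\pm=(tu\pm v/t)/\sqrt2$ we can therefore write one and the same matrix in three ways:
\begin{eqnarray}\label{Gamma}
\Gamma&=&\Gamma_1+w_-w_-^T=\Gamma_2+w_+w_+^T\nonumber\\
&=&\frac{\Gamma_1+\Gamma_2}{2}+\frac{t^2}{2}uu^T+\frac{1}{2t^2}vv^T.
\end{eqnarray}
Adding a term $ww^T$ amounts to random correlated displacements of the three modes.

The first expression tells how to prepare the state. In step 1 Alice takes $A$ and $C$ in orthogonally squeezed vacua and Bob takes $B$ in the vacuum. They displace the modes according to shared random numbers, which they then erase. In step 2 Alice mixes $A$ and $C$ on a balanced beam splitter. A beam splitter maps displacements to displacements, so those of step 1 can be chosen to give $\Gamma$. The second expression shows that $C$ is now separable from $(AB)$ and has the form (\ref{Gcarrier}), with $\chi$ the vacuum. Alice sends $C$ through $\cL_\eta$.

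In step 3 Bob mixes $B$ with the received mode $C'$ on an unbalanced beam splitter. The output that he keeps has the position
\begin{equation}\label{Bout}
\frac{\sqrt\eta\,x_B+x_{C'}}{\sqrt{1+\eta}}
=\sqrt\lambda\,(x_B+x_C)+\sqrt{\frac{1-\eta}{1+\eta}}\,x_{\rm vac},
\end{equation}
and likewise for the momentum, where $x_{\rm vac}$ is the vacuum noise of the channel. The noise along $u$ cancels in $x_B+x_C$. It goes entirely to the other output, as an independent noise of $(1+\eta)t^2/2$ vacuum units. Two units of additive noise break entanglement, so for $t\geq2$ the ancillary output is separable from $(AB)$ after step 3 as well. By the third expression in Eq.~(\ref{Gamma}), the retained modes have the CM
\begin{equation}\label{gammaAB}
\gamma_{AB}=\begin{pmatrix}c\openone&\sqrt\lambda\,s\,\sigma_z\\
\sqrt\lambda\,s\,\sigma_z&(\lambda c+1-\lambda)\openone\end{pmatrix}+O(t^{-2})
\end{equation}
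at fixed $r$. Up to the last term, this is a two-mode squeezed vacuum with one mode sent through $\cL_\lambda$.

The parties repeat the three steps independently and distill at the end. The hashing inequality gives them $S(A)-S(AB)$ ebits per copy \cite{Hashing}. It applies to states of finite energy, because local truncation of the photon numbers changes the entropies arbitrarily little. For $t\to\infty$ the yield tends to
\begin{equation}
g(N)-g\big((1-\lambda)N\big),\qquad N=\sinh^2r,
\end{equation}
where $g(N)=(N+1)\log(N+1)-N\log N$. For $r\to\infty$ this tends to $-\log(1-\lambda)=\log(1+\eta)$. Hence $R_{\rm sep}\geq R_{\rm Gauss}\geq\log(1+\eta)$.

\paragraph*{Distribution by separable non-Gaussian packets.}
For $\eta>1/2$ the channel has the quantum capacity $Q=\log[\eta/(1-\eta)]$ \cite{Capacity}. That is, at any rate below $Q$ qubits per mode there are codes that transmit arbitrary states, together with their correlations to other systems, with vanishing error. An encoder acts on the carrier alone and cannot entangle it with $(AB)$. It thus suffices to find a separable carrier that yields almost one ebit per transmitted qubit.

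We obtain one by biasing the three-qubit state of Ref.~\cite{Cubitt_03}. Let $a,b>0$, order the qubits as $ABC$, and put $\ket\varphi=\sqrt a\ket{000}+\sqrt b\ket{111}$ and
\begin{eqnarray}\label{qubits}
W\rho&=&\proj\varphi+\proj{110}+\proj{010}\nonumber\\
&&+\,ab\big(\proj{001}+\proj{101}\big),
\end{eqnarray}
where $W=2+a+b+2ab$. The original state has $a=b=1$. Consider the product vectors
\begin{eqnarray}
&&\big(\sqrt a\ket{00}+e^{i\theta}\ket{11}\big)_{AB}\big(\ket0+\sqrt b\,e^{-i\theta}\ket1\big)_C,\nonumber\\
&&\big(\ket{00}+\sqrt{b}\,e^{-i\theta}\ket{11}\big)_{AC}\big(\sqrt a\ket0+e^{i\theta}\ket1\big)_B.
\end{eqnarray}
The uniform average over $\theta$ of the projector on the first one is $\proj\varphi+\proj{110}+ab\proj{001}$. For the second one it is $\proj\varphi+\proj{010}+ab\proj{101}$. In both cases the remaining terms of Eq.~(\ref{qubits}) are product states. So $\rho$ is separable with respect to $C-(AB)$, and it can be prepared by LOCC while Alice holds $C$.

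Once Bob has $C$, he applies a controlled-NOT from $B$ to $C$ and measures $C$. With probability $(a+b)/W$ he finds $0$, which leaves $A$ and $B$ in a pure state proportional to $\sqrt a\ket{00}+\sqrt b\ket{11}$. By entanglement concentration \cite{Bennett_96} each copy of $\rho$ is asymptotically worth $Y$ ebits, while the carrier has the entropy $H$, where
\begin{equation}
Y=\frac{a+b}{W}\,h\!\left(\frac{b}{a+b}\right),\quad
H=h\!\left(\frac{b(1+2a)}{W}\right),
\end{equation}
and $h$ is the binary entropy. Since $h(x)\sim x\log(1/x)$ for small $x$, we have $Y/H\to1/(1+2a)$ as $b\to0$ at fixed $a$.

Now let the parties prepare $\ell$ copies of $\rho$ and fix a small $\delta>0$. Alice compresses the $\ell$ carriers into $\ell(H+\delta)$ qubits \cite{Schumacher_95}, encodes these into $\ell(H+\delta)/(Q-\delta)$ modes, and sends the modes as one packet. Both maps act only on the carriers, so the packet is exactly separable from $(AB)$. After Bob's decoding and decompression, the trace distance of the joint state from $\rho^{\otimes\ell}$ vanishes as $\ell\to\infty$. The rate $Y(Q-\delta)/(H+\delta)$ is therefore achievable. Letting $\delta\to0$, then $b\to0$ and finally $a\to0$, we get $R_{\rm sep}\geq Q$. Together with the Gaussian protocol this gives $R_{\rm sep}\geq R(\eta)$.

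\paragraph*{Upper bound for arbitrary separable carriers.}
We compare the real run of a protocol with a fictitious one. It has the same initial state and the same LOCC operations, but each transmission is replaced by a channel $\cM$ that heterodynes the packet and, for the outcome $\alpha$, delivers the coherent state $\ket{\sqrt\eta\,\alpha}$. As $\cM$ is itself an LOCC operation, the fictitious run never entangles the laboratories. Comparison with an entanglement-breaking channel is a known route to upper bounds \cite{Christandl_17}, and this particular channel is used in Ref.~\cite{Ortolano_26} to recover the repeaterless bound. The new element is an estimate that exploits the separability of the carrier. Let $D(\rho\|X)=\mbox{Tr}\,\rho(\log\rho-\log X)$ be the relative entropy. We claim that for an $m$-mode packet
\begin{equation}\label{key}
D(\cL_\eta\rho\|\cM\sigma)\leq D(\rho\|\sigma)+mR(\eta)
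\end{equation}
for every state $\sigma$ of $ABC$ and every $\rho$ that is separable with respect to $C-(AB)$.

The upper bound follows from this claim. The relative entropy between the two runs starts at zero and does not grow under LOCC, so in the end it is at most $nR(\eta)$. The projection onto the target state succeeds with probability $f$ in the real run, and with probability at most $1/K$ in the fictitious one. Monotonicity of $D$ under this measurement gives
\begin{equation}\label{weak}
f\log K\leq nR(\eta)+1,
\end{equation}
and hence $R_{\rm sep}\leq R(\eta)$.

To prove Eq.~(\ref{key}) we need standard properties of $D(\rho\|X)$, valid for positive trace-class $X$ also in infinite dimension \cite{Ohya_93}. It does not increase when a channel acts on both arguments or when $X$ is enlarged. It is jointly convex and jointly lower semicontinuous in trace norm. Moreover, for a state $\omega$ of two systems $P$ and $F$,
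\begin{equation}\label{chain}
D(\omega\|X_P\otimes\Pi_F)=D(\omega_P\|X_P)-S(F|P)_\omega,
\end{equation}
where $\Pi_F$ is a finite-rank projector that supports $\omega_F$, and $S(F|P)_\omega=-D(\omega\|\omega_P\otimes\Pi_F)$ is the conditional entropy. By this formula, $S(F|P)$ is concave and upper semicontinuous in $\omega$ for fixed $\Pi_F$.

We may assume that in $\rho$ the packet contains at most $k$ photons. Indeed, consider the channel on $C$ that keeps the component with at most $k$ photons and replaces the rest by the vacuum. Applied to $\rho$ and $\sigma$, it preserves the separability of $\rho$ and does not increase $D(\rho\|\sigma)$. The truncated states converge to $\rho$ and $\sigma$ as $k\to\infty$, so lower semicontinuity extends Eq.~(\ref{key}) to the general case.

The first ingredient is an inequality for loss followed by amplification. It is a two-state version, with side systems, of the entropy-gain bound of Ref.~\cite{Buscemi_16}. For $0<\kappa<1$ let $V$ be the isometry that splits the packet on beam splitters with vacuum inputs into beams $G$ and $F$, with the fractions $\kappa$ and $1-\kappa$ of the intensity. Let $\cA$ be the quantum-limited amplifier of gain $1/\kappa$. It rescales the Husimi function, $\langle\alpha|\cA(X)|\alpha\rangle=\kappa^m\langle\sqrt\kappa\alpha|X|\sqrt\kappa\alpha\rangle$. Since $V\ket\alpha=\ket{\sqrt\kappa\alpha}\ket{\sqrt{1-\kappa}\,\alpha}$ and the Husimi function determines an operator,
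\begin{equation}\label{adjoint}
\cA(X)=\kappa^mV^\dagger(X\otimes\openone_F)V.
\end{equation}
Take states $\omega$ and $\tau$ of $ABC$, with at most $k$ photons in the packet for $\omega$. Put $\tilde\omega=V\omega V^\dagger$ and $T=(\cL_\kappa\tau)\otimes\Pi_F$, where $\Pi_F$ projects onto at most $k$ photons. Then
\begin{eqnarray}\label{lemma}
&&D(\omega\|\cA\cL_\kappa\tau)+m\log\kappa\nonumber\\
&&\qquad\leq D(\omega\|V^\dagger TV)\leq D(\tilde\omega\|T)\nonumber\\
&&\qquad=D(\cL_\kappa\omega\|\cL_\kappa\tau)-S(F|ABG)_{\tilde\omega}\nonumber\\
&&\qquad\leq D(\omega\|\tau)-S(F|ABG)_{\tilde\omega}.
\end{eqnarray}
The first inequality uses Eq.~(\ref{adjoint}) and $\openone_F\geq\Pi_F$. The second is monotonicity under the channel that removes coherences between the range of $V$ and its orthogonal complement; this channel leaves $\tilde\omega$ unchanged. The equality is Eq.~(\ref{chain}), and the last step is monotonicity under $\cL_\kappa$. For $\tau=\omega$ and trivial $A$ and $B$, the nonnegativity of $D(\omega\|\cA\cL_\kappa\omega)$ gives the known bound \cite{Holevo_10}
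\begin{equation}\label{gain}
S(\omega)-S(\cL_\kappa\omega)\leq m\log(1/\kappa).
\end{equation}

We now choose $\kappa=1/(1+\eta)$. The channel $\cA\cL_\kappa$ then adds the noise $2\eta\openone$. So $\cA\cL_\kappa\cL_\eta$ scales mean values by $\sqrt\eta$ and maps $\gamma$ to $\eta(\gamma+\openone)+\openone$, that is, it equals $\cM$. Inserting $\omega=\cL_\eta\rho$ and $\tau=\cL_\eta\sigma$ into Eq.~(\ref{lemma}), we obtain
\begin{eqnarray}\label{almost}
D(\cL_\eta\rho\|\cM\sigma)&\leq&D(\rho\|\sigma)+m\log(1+\eta)\nonumber\\
&&-\,S(F|ABG).
\end{eqnarray}
Here the packet sent has been divided into three beams. The beam $G$ carries the fraction $\kappa\eta=\lambda$ of its intensity, $F$ carries $\eta-\lambda$, and the beam $E$ lost in the channel carries $1-\eta$.

The second ingredient is a lower bound on $S(F|ABG)$, and only here do we use separability. The state $\rho$ is a limit of mixtures of products $\rho_{AB}\otimes\proj\psi$, where $\ket\psi$ has at most $k$ photons. By concavity and upper semicontinuity it suffices to bound $S(F|ABG)$ uniformly on such products. For them it reduces to
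\begin{equation}
S(F|G)=S(\cL_\eta\psi)-S(\cL_\lambda\psi),
\end{equation}
and the three beams are in a pure state of finite dimension. There are two cases, which are separated by the root $\eta_*$ of the equation $\lambda=1-\eta$.

If $\eta\leq\eta_*$, then $\lambda\leq1-\eta$. We can attenuate $E$ to a beam $G'$ that carries the fraction $\lambda$, and the pairs $FG$ and $FG'$ are then in the same state. Strong subadditivity in the form $S(F|G)+S(F|G')\geq0$ \cite{Lieb_73} gives $S(F|G)\geq0$. This is an instance of the fact that a beam splitter closer to balance generates more entanglement \cite{Lupu_24}.

If $\eta>\eta_*$, we use purity to write $S(\cL_\eta\psi)=S(\cL_{1-\eta}\psi)$. The state $\cL_{1-\eta}\psi$ arises from $\cL_\lambda\psi$ by a further loss of transmissivity $(1-\eta)/\lambda<1$. Equation~(\ref{gain}) therefore gives
\begin{equation}
-S(F|G)\leq m\log\frac{\lambda}{1-\eta}.
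\end{equation}
Since $(1+\eta)\lambda=\eta$, Eq.~(\ref{almost}) turns into Eq.~(\ref{key}) in both cases. This completes the proof that $R_{\rm sep}=R(\eta)$.

\paragraph*{Upper bound for Gaussian carriers.}
It remains to prove Eq.~(\ref{mainG}) above $\eta_*$. The following argument works for all $0<\eta\leq1$. Let $\rho$ have the form (\ref{Gcarrier}). By Williamson's theorem, the CM of $\cL_\eta\chi$ dominates the CM $\beta$ of some pure Gaussian state $\psi_\beta$. Hence $\cL_\eta\rho$ again has the form (\ref{Gcarrier}), with $\psi_\beta$ in place of $\chi$. Let $\cN$ be the channel that adds the classical noise $2\eta\beta$. Up to a Gaussian unitary, $\psi_\beta$ is the vacuum and $\cN\psi_\beta$ is a thermal state with $\eta$ photons per mode. The weight of the vacuum in this thermal state is $(1+\eta)^{-m}$, so $\psi_\beta\leq(1+\eta)^m\cN\psi_\beta$. As $\cN$ commutes with displacements,
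\begin{equation}\label{operator}
\cL_\eta\rho\leq(1+\eta)^m\,\cN\cL_\eta\rho.
\end{equation}
The channel $\cN\cL_\eta$ maps $\gamma$ to $\eta(\gamma+\beta)+[(1-\eta)\openone+\eta\beta]$. It is thus a Gaussian measurement, followed by the preparation of a displaced Gaussian state whose CM is the term in square brackets. We use it in place of $\cM$ in the fictitious run. If $\rho\leq\xi\sigma$ holds before a transmission, then by Eq.~(\ref{operator}) it holds afterwards with $\xi$ multiplied by $(1+\eta)^m$. LOCC operations preserve such an inequality, and initially $\xi=1$. Projecting onto the target state we find
\begin{equation}\label{strong}
f\leq(1+\eta)^n/K.
\end{equation}
This proves Eq.~(\ref{mainG}), and shows that above this rate the fidelity decays exponentially. In particular, even without loss a separable Gaussian carrier delivers at most one ebit per mode.

We can also settle the figure of merit used in Refs.~\cite{Mista_08,Mista_09}. Consider a single transmission, so that initially both $B$ and $C$ are separable from the rest. Let $\Omega_j$ be the symplectic matrix of subsystem $j$. By the uncertainty relation and positivity of the partial transposes \cite{Simon_00,Werner_01}, the CM obeys
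\begin{equation}
\gamma\geq i(\epsilon_A\Omega_A\oplus\epsilon_B\Omega_B\oplus\epsilon_C\Omega_C)
\end{equation}
for $\epsilon=(1,-1,1)$, $(1,1,-1)$ and $(-1,-1,-1)$. Put $\nu_0=1/(1+2\eta)$ and average the three inequalities with the weights $\nu_0$, $(1-\nu_0)/2$ and $(1-\nu_0)/2$. This gives $\epsilon=(\nu_0,-\nu_0,2\nu_0-1)$. Because $\openone\geq-i\Omega_C$, the loss replaces the last entry by $\eta(2\nu_0-1)-(1-\eta)=-\nu_0$. The resulting inequality survives Bob's beam splitters and the discarding of modes, and it says that
\begin{equation}
\nu\geq\frac{1}{1+2\eta}.
\end{equation}
The CM (\ref{gammaAB}) approaches this value, since for $t\to\infty$ and then $r\to\infty$ it has $\nu\to(1-\lambda)/(1+\lambda)=\nu_0$. For $\eta=1$ this shows that the limit $\nu=1/3$ of Ref.~\cite{Mista_09} cannot be improved.

The Gaussian protocol is also as robust as possible against thermal noise in the line. Let the channel map $\gamma$ to $\eta\gamma+y\openone$ with $y\geq1-\eta$. In Eq.~(\ref{gammaAB}) the term $1-\lambda$ is then replaced by $y'=(\eta+y)/(1+\eta)$. By the criterion of Ref.~\cite{Simon_00}, the limiting state for $t\to\infty$ is entangled iff $(c-1)(\lambda c+y'-1)<\lambda s^2$. For any $r>0$ this is equivalent to $y<1+\eta$. So for large $t$ entanglement is distributed whenever the channel is not entanglement breaking.

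In conclusion, we have found the exact rate at which separable carriers distribute entanglement over a pure-loss channel. It falls short of the repeaterless capacity by
\begin{equation}
-\log(1-\eta)-R(\eta)=\min\{-\log(1-\eta^2),-\log\eta\},
\end{equation}
which is positive but never exceeds $-\log\eta_*\approx0.69$ ebit per mode. Moreover, $(1+\eta)^2(1-\eta)\geq1$ for $\eta\leq\eta_*$ and $\eta^2\geq1-\eta$ for $\eta\geq\eta_*$. Separable carriers therefore always reach at least half of the capacity, with equality only at $\eta_*$. The ratio tends to one at high loss, where the optimal carriers are single modes in mixtures of coherent states. Like the repeaterless capacity, our rates are suprema over protocols of growing energy, and the final distillation is not Gaussian. Above $\eta_*$ our protocol also needs long packets whose modes may be entangled with each other. The optimal rate in that range for carriers sent one separable mode at a time remains open, as do the rates under an energy constraint or with thermal noise.

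\end{document}
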